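# Singular points of dense normal discrete spaces.

Claude

*Autonomous unpublished manuscript*

**Abstract**

A normal $n$-dimensional space in the sense of Evako is a connected graph in which the rim of every point is a normal $(n-1)$-dimensional space. Evako showed by suspension that such a space can have singular points. We determine how singular it can be. For every $n\ge 3$ we construct normal $n$-dimensional spaces with at most $N$ points and $N^{n-o(1)}$ simplices of dimension $n$. They have $N^{1-o(1)}$ singular points, each with a rim whose Betti number is $N^{n-1-o(1)}$. All three exponents are best possible. In particular, the maximal number of facets of a flag normal $n$-pseudomanifold on $N$ vertices is $N^{n-o(1)}$. This extends the theorem of Seress and Szabó on surfaces to all dimensions.

### Introduction.

Evako [8] defined the dimension of a graph by induction on the neighbourhoods, or rims, of its points. His main theorem says that the suspension of a normal $n$-dimensional space is a normal $(n+1)$-dimensional space. Applied to a closed surface other than the sphere, it gives a three-dimensional space with two singular points. He then described the rims in a discrete space-time built over a normal space.

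Normal spaces are the graphs of flag normal pseudomanifolds. The smallest singular ones are now known. Basak, Ghosh and Gupta [4] proved that a normal $n$-dimensional space with at most $2n+6$ points is a sphere. They also proved that for $n\ge3$ the only other spaces with $2n+7$ points are iterated suspensions of the projective plane.

We study the opposite extreme. Let $F_n(N)$ be the largest number of $n$-dimensional simplices in a normal $n$-dimensional space with at most $N$ points. If singular points are forbidden, the answer is known in odd dimensions. For large $N$, a join of cycles is optimal among flag manifolds, and it has about $(2N/(n+1))^{(n+1)/2}$ top simplices. This was proved by Adamaszek and Hladký [2], and for $n=3$ and all $N$ by Zheng [14].

For surfaces, Clark, Entringer, McCanna and Székely [6] proved $F_2(N)=o(N^2)$. Seress and Szabó [12] constructed examples with $N^{2-\varepsilon}$ triangles for every $\varepsilon>0$. Adamaszek [1] used joins of these surfaces to obtain dense pseudomanifolds of higher dimension. Joins of such surfaces, cycles and two-point spaces give exponents approaching $\lfloor 2(n+1)/3\rfloor$, and we know of no better earlier construction. For $n=3$ this exponent is $2$, as for manifolds.

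A related line of work starts with Behrend [5] and Ruzsa and Szemerédi [11]. Gowers and Janzer [9] constructed graphs with $N^{n-o(1)}$ cliques of size $n+1$ in which every clique of size $n$ extends in at most one way. These graphs are not normal spaces. In a normal space every clique must extend to a top simplex, and the common neighbours of every $n-1$ pairwise adjacent points must form a single cycle.

We show that these requirements do not lower the exponent. For $n\ge3$ and large $N$,
$$N^n\exp\bigl(-C_n(\log N)^{1-1/n}\bigr)\le F_n(N)=o(N^n).$$
The lower bound is the new result. The upper bound is a standard use of the graph removal lemma.

We first explain the geometrical idea and give the definitions. Then we construct two auxiliary graphs and combine them into a normal space. Finally we estimate the singularities of this space and of the space-time over it.

### Geometrical background for the construction.

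Put $d=n+1$. Prescribe all inner products of $d$ vectors $x_1,\dots,x_d$ so that the entries of the Gram matrix add up to zero. Then $x_1+\dots+x_d=0$. Thus conditions on pairs of vectors make any $d-1$ of them determine the last one. This idea comes from [5, 9]. It leads to a graph with very many top simplices, which we call a block.

In a block, the common neighbours of $d-2$ pairwise adjacent points form a matching. We have to turn all these matchings into cycles at once. There are about $N^{n-1}$ of them and only $N^2$ possible edges, so we do not try to repair them one at a time.

Instead we take a row of $k$ copies of the block and treat them as the digits of a counter. A walk along a cycle advances the counter through all its values. A point which advances a digit has to record a whole simplex of the block, and this multiplies the number of points. We therefore let each point do so for one digit only. A small auxiliary normal space assigns the digits to the points, and adjacent points always receive different digits. When $k$ is large, the cost of one expensive digit is negligible.

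### Normal spaces and their cells.

Fix $n\ge2$, put $d=n+1$, and write $[d]=\{1,\dots,d\}$. Constants in $\mathcal O(\cdot)$ depend only on $n$. Graphs are finite, except for the space-time in the last section.

**Definitions**

- A *clique* is a set of pairwise adjacent points, possibly empty. A clique with $d$ points is a *cell*, and a clique with $d-1$ points is a *wall*.
- The *joint rim* $O(K)$ of a clique $K$ is the subgraph induced on the points adjacent to all points of $K$. The *rim* of a point $v$ is $O(v)=O(\{v\})$.
- The *normal $0$-dimensional space* is the graph with two points and no edge. For $r\ge1$, a *normal $r$-dimensional space* is a nonempty connected graph all of whose rims are normal $(r-1)$-dimensional spaces [8].
- A *coloured graph* has its points coloured by $[d]$, with adjacent points of different colours.
- The Betti numbers $\beta_i$ of a graph are those of the simplicial complex of its cliques, over any fixed field.

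In a normal $n$-dimensional space, $O(K)$ is normal of dimension $n-|K|$ whenever $|K|\le n$. We use the following converse.

**Lemma 1.** *A coloured graph is a normal $n$-dimensional space if it has the following properties.*

*(N1) Every clique lies in a cell.*

*(N2) Every wall lies in exactly two cells.*

*(N3) If $K$ is a clique with at most $d-2$ points, then any two cells containing $K$ are joined by a chain of cells containing $K$ in which consecutive cells share a wall.*

**Proof.** The joint rim of a wall consists of two points of the same colour, so it is normal of dimension $0$. If $|K|\le d-2$, then $O(K)$ is nonempty by (N1). It is connected by (N1) and (N3), since consecutive cells of a chain share a point outside $K$. The rim of $v$ in $O(K)$ is $O(K\cup\{v\})$. Descending induction on $|K|$, ending with $K=\varnothing$, finishes the proof. $\Box$

### Blocks.

**Definition.** A *block* is a coloured graph in which, for all $j\ne l$, certain points of colour $l$ are called *$j$-null*, and which has the following properties.

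(B1) Every clique lies in a cell.

(B2) Every wall lies in exactly one cell.

(B3) If a clique has all colours except $j$ and $l$, then exactly one cell containing it has a $j$-null point of colour $l$.

(B4) Any two cells containing a clique $K$ are joined by a chain of cells containing $K$ in which consecutive cells differ in at most two points.

**Lemma 2.** *For every integer $\kappa\ge1$ there is a block with at most $2^{\kappa^2+\mathcal O(\kappa)}$ points and at least $2^{n\kappa^2-\mathcal O(\kappa)}$ cells.*

**Proof.** Put $L=2^\kappa$. Consider the tuples $(u_1,\dots,u_d)$ with $u_1,\dots,u_n\in\{1,\dots,L\}^\kappa$ and $u_d=-u_1-\dots-u_n$. They have at most $(\kappa L^2)^{\binom d2}$ different Gram matrices. Fix a matrix $\Gamma$ which is the Gram matrix of at least $2^{n\kappa^2-\mathcal O(\kappa)}$ of them. For $S,S'\subseteq[d]$ put
$$\Gamma(S,S')=\sum_{a\in S,\ b\in S'}\Gamma_{ab}.$$
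Then $\Gamma(S,[d])=0$ and $\Gamma(S,S)\le\kappa(dL)^2$.

A point of colour $j$ is a quadruple $(S,x,r,y)$. Here $S\subseteq[d]$ and $x\in\mathbb Z^\kappa$. The lists $r$ and $y$ have entries $r_l\in\{0,1\}$ and $y_l\in\mathbb Z_{d+1}$, indexed by the colours $l\ne j$. We require
$$|x|^2=\Gamma(S,S),\qquad \sum_l y_l=|S|-1+\sum_{l<m}r_lr_m. \tag{1}$$
This point is adjacent to a point $(S',x',r',y')$ of colour $l\ne j$ if
$$S\cap S'=\varnothing,\quad \langle x,x'\rangle=\Gamma(S,S'),\quad r_l=r'_j,\quad y_l+y'_j=\sum_{m\ne j,l}r_mr'_m. \tag{2}$$
A point of colour $l$ is $j$-null if $S=\varnothing$ and $r_j=0$. In that case $x=0$.

The numbers $y_l$ force the sets $S$ in a cell to cover $[d]$, in the manner of Tseitin's parity conditions [13]. The numbers $r_l$ are needed only for (B4).

(i) *Counting.* The number of possible vectors $x$ is at most
$$\sum_{x\in\mathbb Z^\kappa}\exp\bigl(\kappa-|x|^2/(dL)^2\bigr)\le e^\kappa(1+\sqrt\pi\,dL)^\kappa=2^{\kappa^2+\mathcal O(\kappa)}.$$
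The other data take a bounded number of values. Each tuple with Gram matrix $\Gamma$ gives a cell, whose point of colour $j$ is $(\{j\},u_j,0,0)$. This proves both estimates.

(ii) *Walls.* Take $d$ quadruples, one of each colour, which satisfy (2) pairwise. Denote the data of colour $j$ by $S_j,x_j,r_{jl},y_{jl}$. Then $r_{jl}=r_{lj}$. Adding the last equation of (2) over all pairs gives
$$\sum_j\Bigl(\sum_l y_{jl}-\sum_{l<m}r_{jl}r_{jm}\Bigr)=0. \tag{3}$$
In a cell, (1) and (3) give $\sum_j|S_j|\equiv d \pmod{d+1}$. The sets $S_j$ are disjoint, so they partition $[d]$. Hence $|\sum_jx_j|^2=\Gamma([d],[d])=0$.

Thus a wall which misses the colour $j$ determines $S_j$ and $x_j$. It also determines the $r_{jl}$ and then the $y_{jl}$, by (2). Conversely, these data do define a point adjacent to the wall. The equations for the inner products follow from $\Gamma(S,[d])=0$. The second equation of (1) follows from (3) and the same equation for the other $d-1$ points. This proves (B2).

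(iii) *Smaller cliques.* Let a clique $K$ miss the colours $j$, $l$ and possibly others. We add a point of colour $l$. Choose $S$ and $x$ which satisfy the first condition of (1), and the first two conditions of (2) with each point of $K$. The choice $S=\varnothing$, $x=0$ is always possible. Choose $r_m$ freely for the colours $m$ missing from $K$.

Then (2) determines $r_m$ and $y_m$ for the colours of $K$, and the remaining $y_m$ can be chosen to satisfy (1). If $|K|=d-2$, only $y_j$ remains, and it is determined. Together with (B2), this proves (B1) and (B3).

(iv) *Chains.* A *$(j,l)$-move* replaces the points of colours $j,l$ of a cell so as to give another cell. By (ii) and (iii), there is a $(j,l)$-move which makes $S_l$ empty. There is also one which changes $r_{jl}$ and keeps all sets, all vectors and all other numbers $r$.

Let $M$ be the set of colours missing from $K$. Property (B4) is clear if $|M|\le2$, so suppose $|M|\ge3$ and fix $j_0\in M$. By moves in the colours of $M$ we make $S_l$ empty for all $l\in M\setminus\{j_0\}$. Then we make $r_{jl}=0$ for all $j,l\in M$. Call such a cell *reduced*.

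Two reduced cells containing $K$ differ only in the numbers $y_{jl}$ with $j,l\in M$. By (1) and (2), their difference $\Delta$ satisfies $\Delta_{jl}=-\Delta_{lj}$ and $\sum_l\Delta_{jl}=0$. It is therefore a circulation on the complete graph on $M$, and so a sum of unit circulations round triangles.

Take distinct $j,l,m\in M$. Starting from a reduced cell, make four moves which set, in turn,
$$r_{jl}=1,\qquad r_{ml}=1,\qquad r_{jl}=0,\qquad r_{ml}=0.$$
The second and fourth moves keep the point of colour $j$. The first and third keep the point of colour $m$, and by (2) they change $y_{jm}$ by $0$ and $-1$ respectively. We arrive at a reduced cell which differs from the first one only in the colours $j,l,m$, with $\Delta_{jm}=-1$. So we can add a unit circulation round any triangle. This proves (B4). $\Box$

### A normal space with labelled points.

We first turn a group generated by involutions into a normal space. The use of retractions for this purpose comes from the work of Januszkiewicz and Świątkowski [10] and of Arzhantseva et al. [3]. We give a full proof of the form we need.

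Let $W$ be a finite group generated by elements $s_1,\dots,s_d$ of order two. Take the product of $2^d$ copies of $W$, indexed by the subsets $J\subseteq[d]$. Let $\hat s_i$ have coordinate $s_i$ if $i\in J$, and coordinate $1$ otherwise. Let $H$ be the group generated by the $\hat s_i$.

The coordinate $J=[d]$ gives a homomorphism $H\to W$. The order of $\hat s_l\hat s_j$, for $j\ne l$, is the least common multiple of $2$ and the order of $s_ls_j$.

For $I\subseteq[d]$ put $H_I=\langle\hat s_m:m\notin I\rangle$, and write $H_i=H_{\{i\}}$. Let $\Lambda(H)$ be the coloured graph whose points of colour $i$ are the cosets $H_ig$. Two cosets of different colours are adjacent if they intersect.

**Lemma 3.** *The points of any clique of $\Lambda(H)$ with set of colours $I$ intersect in a coset $H_Ig$. Hence the cells correspond to the elements of $H$, and $\Lambda(H)$ satisfies (N1)–(N3).*

**Proof.** The map $(g_J)_J\mapsto(g_{J\setminus\{i\}})_J$ restricts to an endomorphism $\varphi_i$ of $H$. It sends $\hat s_i$ to $1$ and fixes the other generators. If $h$ lies in $H_i$ for all $i\in I$, then these $\varphi_i$ fix $h$. Applying them deletes the letters $\hat s_i$, $i\in I$, from a word for $h$. Thus $\bigcap_{i\in I}H_i=H_I$.

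We show by induction that the cosets of a clique have a common element. After a right translation we may assume that all but one of them are subgroups $H_i$. Let the last one be $C$, of colour $l$. The element $u=\varphi_l(g)^{-1}g$ belongs to $C$ and is the same for all $g\in C$. Choosing $g\in C\cap H_i$ and using $\varphi_l(H_i)\subseteq H_i$, we find $u\in H_i$. So $u$ is a common element.

The cells containing a clique are now the elements of its coset $H_Ig$. For a wall this coset is $\{g,\hat s_ig\}$, where $i$ is the missing colour. In general, any two of its elements are joined by successive left multiplications by the $\hat s_m$ with $m\notin I$. $\Box$

In the next lemma the colours are also regarded as residues modulo $q$.

**Lemma 4.** *Let $q>d$ be a prime and $k=q+d$. There is a coloured graph $\Lambda$ which satisfies (N1)–(N3), has at most $2^{\mathcal O(k\log k+k^{n-1})}$ points, and carries the following data. Each point $\lambda$ has a label $a(\lambda)\in[k]$ and a residue $z(\lambda)\in\mathbb Z_q$. It also has a bit $b^{jlX}(\lambda)\in\{0,1\}$ for each pair of colours $j<l$ and each $X\subseteq[k]$ with $|X|=d-2$.*

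*(C1) Two distinct points have different labels if they are adjacent, or if they complete the same wall.*

*Moreover, let $\tau$ be a clique with all colours except $j<l$, and let $X$ be its set of labels. Then the cycle $O(\tau)$ has the following properties.*

*(C2) For $X'\ne X$, all its points of colour $j$ have the same bit $b^{jlX'}$. The two neighbours of any of its points of colour $l$ have different bits $b^{jlX}$.*

*(C3) For each $t\in[k]\setminus X$, exactly one of its points $\lambda$ of colour $l$ has $a(\lambda)=t$, $z(\lambda)=j$ and $b^{jlX}(\lambda)=1$.*

**Proof.** (i) *Positions.* Let $\Pi=\mathbb Z_q\cup\{p_1,\dots,p_d\}$, a set with $k$ elements. Let $w_i$ be the involution of $\Pi$ which exchanges $p_i$ with the residue $i$, sends every other residue $u$ to $2i-u$, and fixes $p_m$ for $m\ne i$.

For $j\ne l$, the reflections $u\mapsto2j-u$ and $u\mapsto2l-u$ generate a transitive group on $\mathbb Z_q$. Hence $\langle w_j,w_l\rangle$ is transitive on $\mathbb Z_q\cup\{p_j,p_l\}$. Since $w_l$ fixes $p_j$, the orbit of $p_j$ under this dihedral group is its orbit under $w_jw_l$. So $w_jw_l$ is a cycle of length $q+2$ on that set.

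(ii) *States.* A *state* is a triple $(\alpha,z,b)$. Here $\alpha:\Pi\to[k]$ is a bijection, and $z\in\mathbb Z_q^d$ is such that $\varepsilon=\sum_iz_i$ is $0$ or $1$. The array $b$ has entries $b_i^{jlX}\in\mathbb Z_2$, for $i\in[d]$, subject to
$$\sum_ib_i^{jlX}=\begin{cases}1&\text{if }\varepsilon=0\text{ and }\{\alpha(p_m):m\ne j,l\}=X,\\0&\text{otherwise.}\end{cases} \tag{4}$$
Let $\Omega$ be the set of states. Then $|\Omega|\le k!\,q^d\,2^{d^3k^{d-2}}$.

Define an involution $s_i$ of $\Omega$ as follows. It replaces $\alpha$ by $\alpha\circ w_i$. It changes $z_i$ so that $\varepsilon$ takes its other value. It changes the bits $b_i^{jlX}$ so that (4) holds again. The triple $(\alpha(p_i),z_i,b_i)$ is not changed by $s_m$ for $m\ne i$.

Let $W=\langle s_1,\dots,s_d\rangle$. Three kinds of permutations of $\Omega$ commute with $W$:

- permutations of $[k]$, applied to the values of $\alpha$ and to the indices $X$;
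- translations of $z$ by vectors with sum zero;
- translations of $b$ by arrays with all sums $\sum_ib_i^{jlX}$ zero.

Together they act transitively on the states with a given $\varepsilon$. An element of $W$ is therefore determined by the images of two states, and $|W|\le|\Omega|^2$.

(iii) *Cycles.* Fix $j<l$ and a state with $\varepsilon=0$. Put $X=\{\alpha(p_m):m\ne j,l\}$, and apply $s_j$ and $s_l$ alternately, starting with $s_j$. The set $X$ does not change. By (4), each $s_j$ changes $b_j^{jlX}$ and each $s_l$ changes $b_l^{jlX}$. The bits with upper index $jlX'$, $X'\ne X$, stay constant. After $e$ applications of $s_ls_j$, the triple $(\alpha(p_l),z_l,b_l^{jlX})$ becomes
$$\bigl(\alpha((w_jw_l)^ep_l),\ z_l-e,\ b_l^{jlX}+e\bigr).$$
The numbers $q+2$, $q$ and $2$ are pairwise coprime. So, as $e$ runs modulo $Q=2q(q+2)$, this triple takes every value in $([k]\setminus X)\times\mathbb Z_q\times\mathbb Z_2$ exactly once.

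After $Q/2$ applications, $\alpha$ and $z$ return, and $b$ is translated by an array depending only on $\alpha$ and $z$. After $Q$ applications the whole state returns. This also holds for states with $\varepsilon=1$, because $s_j$ changes $\varepsilon$ and conjugates $s_ls_j$ to its inverse. Thus $s_ls_j$ has order $Q$. Since $Q$ is even, $T=\hat s_l\hat s_j$ also has order $Q$.

(iv) *The space.* Let $\Lambda=\Lambda(H)$. It has at most $d|\Omega|^{2^{d+1}}$ points, as required. The group $H$ acts on $\Omega$ through $W$. Fix a state $\omega$, and give the point $H_ig$ the data $(\alpha(p_i),z_i,b_i)$ of the state $g\omega$. This is well defined by (ii).

The points of a cell have the distinct labels $\alpha(p_1),\dots,\alpha(p_d)$. The two points completing a wall without colour $i$ have the distinct labels $\alpha(p_i)$ and $\alpha(i)$. This proves (C1).

The cells containing $\tau$ are $T^eg$ and $\hat s_jT^eg$, with $e$ modulo $Q$, where $g$ is chosen so that $g\omega$ has $\varepsilon=0$. Each $e$ corresponds to one point of colour $l$ on $O(\tau)$, common to these two cells. Now (C2) and (C3) follow from (iii). $\Box$

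### Singular spaces.

We now combine the two graphs.

**Theorem 1.** *Let $B$ be a block with $p$ points and $f$ cells, and let $\Lambda$ and $k$ be as in Lemma 4. There is a coloured normal $n$-dimensional space $P$ with at most $|\Lambda|\,p^{k-1}f$ points and at least $f^k$ cells. Here $|\Lambda|$ is the number of points of $\Lambda$.*

**Proof.** For $j<l$, fix a permutation $\pi_{jl}$ of the cells of $B$ such that two cells lie in the same cycle exactly when they have the same points of colours other than $j,l$. Let $\chi_j$ be the indicator function of the $j$-null points.

A point of $P$ is a pair $u=(\lambda,\xi)$, where $\lambda$ is a point of $\Lambda$ and $\xi=(\xi^1,\dots,\xi^k)$. Its colour $l$ is the colour of $\lambda$. Put $t=a(\lambda)$. The entry $\xi^t$ is a cell of $B$, and each other entry is a point of $B$ of colour $l$. We say that $u$ lies *over* $\lambda$ and *holds* the place $t$. The bound on the number of points is immediate.

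Let $\mu$ be a neighbour of $\lambda$ of colour $j$. If $j<l$ and $z(\lambda)=j$, put
$$C(u,\mu)=\pi_{jl}^{\,e(u,\mu)}(\xi^t),\qquad e(u,\mu)=\sum_Xb^{jlX}(\lambda)\,b^{jlX}(\mu)\prod_{s<t,\ s\notin X}\chi_j(\xi^s). \tag{5}$$
The sum is over the $(d-2)$-element subsets of $[k]$, and the bits are treated as the integers $0$ and $1$. In all other cases put $C(u,\mu)=\xi^t$.

Two points $u=(\lambda,\xi)$ and $v=(\mu,\eta)$, holding the places $t$ and $t'$, are adjacent if:

- $\lambda$ and $\mu$ are adjacent, so that $t\ne t'$ by (C1);
- $\xi^s$ and $\eta^s$ are adjacent in $B$ for all $s\ne t,t'$;
- $\eta^t\in C(u,\mu)$ and $\xi^{t'}\in C(v,\lambda)$.

We verify (N1)–(N3).

(i) *Description of the cells.* Let $\sigma$ be a cell of $\Lambda$ containing $\lambda$. If $z(\lambda)$ is a colour smaller than $l$, put $C(u,\sigma)=C(u,\mu)$, where $\mu$ is the point of $\sigma$ of that colour. Otherwise put $C(u,\sigma)=\xi^t$. Two facts follow from the definitions.

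(a) For every $\mu\in\sigma\setminus\{\lambda\}$, the cells $C(u,\sigma)$ and $C(u,\mu)$ have the same point of the colour of $\mu$. Indeed, $\pi_{jl}$ changes only the colours $j$ and $l$.

(b) The cell $C(u,\sigma)$ is the image of $\xi^t$ under a permutation which depends only on $\sigma$, $\lambda$ and $\xi^1,\dots,\xi^{t-1}$.

Let $c=(c^1,\dots,c^k)$ be any row of cells of $B$. Define a point $u=(\lambda,\xi)$ over each $\lambda\in\sigma$ as follows. For $s\ne a(\lambda)$, let $\xi^s$ be the point of $c^s$ with the colour of $\lambda$. Then choose $\xi^{a(\lambda)}$ so that $C(u,\sigma)=c^{a(\lambda)}$. By (b) there is exactly one choice. By (a) these $d$ points are pairwise adjacent. Denote this cell of $P$ by $[\sigma;c]$.

Let $K$ be a clique of $P$ lying over a subset of $\sigma$. We claim that $K\subseteq[\sigma;c]$ if and only if the following holds at every place $s$:
$$\begin{cases}c^s=C(u,\sigma)&\text{if a point }u\in K\text{ holds }s,\\ c^s\text{ contains the }s\text{-th entries of all points of }K&\text{if no point of }K\text{ holds }s.\end{cases} \tag{6}$$
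Necessity is clear. For sufficiency, let $v=(\mu,\eta)\in K$ and $s\ne a(\mu)$. If another point $u\in K$ holds $s$, then $\eta^s\in C(u,\mu)$ by adjacency, and so $\eta^s\in c^s$ by (a). If no point of $K$ holds $s$, then $\eta^s\in c^s$ by (6). Also $C(v,\sigma)=c^{a(\mu)}$. Hence $v$ is the point of $[\sigma;c]$ over $\mu$.

(ii) *Properties (N1) and (N2).* A clique $K$ of $P$ lies over a clique of $\Lambda$ of the same size, which is contained in some cell $\sigma$. At a place not held by $K$, the entries of $K$ form a clique of $B$. So (6) has a solution by (B1), which proves (N1).

If $K$ is a cell or a wall, the solution is unique for each $\sigma$, by (B2). Thus each cell of $P$ is $[\sigma;c]$ for exactly one pair $(\sigma,c)$, and there are at least $f^k$ cells. Also, (N2) for $P$ follows from (N2) for $\Lambda$.

We record the rule for crossing a wall. Let $\sigma$ and $\sigma'$ share a wall of $\Lambda$. Then $[\sigma;c]$ shares the wall over it with one cell $[\sigma';c']$, and (6) gives
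$$c'^{\,s}=\begin{cases}C(u,\sigma')&\text{if a point }u\text{ of the common wall holds }s,\\c^s&\text{otherwise.}\end{cases} \tag{7}$$
By (b), the map $c\mapsto c'$ is *triangular*: $c'^{\,s}$ is the image of $c^s$ under a permutation depending only on $\sigma$, $\sigma'$ and $c^1,\dots,c^{s-1}$.

(iii) *Property (N3) when $|K|=d-2$.* Let $K$ miss the colours $j<l$ and lie over $\tau$. Let $X$ be the set of places it holds. For $s\notin X$, let $\mathcal C_s$ be the set of cells of $B$ containing the $s$-th entries of $K$. This set is one cycle of $\pi_{jl}$. By (B3), exactly one of its members has a $j$-null point of colour $l$. We call that member the *zero* of $\mathcal C_s$.

By (6), the cells containing $K$ over any $\sigma\supset\tau$ correspond to the elements of $\prod_{s\notin X}\mathcal C_s$. We walk round the cycle $O(\tau)$ in a fixed direction and follow these coordinates by (7). There are two kinds of step.

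Suppose that a step keeps the point $v$ of colour $j$ and replaces the point of colour $l$. Since $l>j$, the cell $C(v,\sigma)$ does not depend on the point of colour $l$ in $\sigma$. No coordinate changes.

Suppose that a step keeps the point $u=(\lambda,\xi)$ of colour $l$ and replaces $\mu$ by $\mu'$ in colour $j$. Only the coordinate $t=a(\lambda)$ can change, and only if $z(\lambda)=j$. In that case $c^t$ is moved by the power of $\pi_{jl}$ with exponent $e(u,\mu')-e(u,\mu)$. By (C2), all terms of (5) with index other than $X$ cancel in this difference, and it equals
$$\pm\,b^{jlX}(\lambda)\prod_{s<t,\ s\notin X}\chi_j(\xi^s).$$
Here $\xi^s$ is the point of colour $l$ in $c^s$.

By (C3), one circuit of $O(\tau)$ therefore has exactly one active step for each $t\notin X$. This step moves $c^t$ by $\pi_{jl}^{\pm1}$ if all $c^s$ with $s<t$, $s\notin X$, are at zero. Otherwise it does nothing. The order of the active steps and their signs depend only on the walk in $\Lambda$.

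We claim that one circuit permutes $\prod_{s\notin X}\mathcal C_s$ cyclically, and we add the coordinates in increasing order. The coordinates below $t$ are transformed among themselves. Assume that one circuit permutes their $D$ joint values cyclically, where $D=1$ if there are no such coordinates. The part of the circuit before the active step for $t$ acts on these values by a fixed bijection. So in $D$ consecutive circuits each value occurs exactly once at that step. In particular, the lower coordinates are all at zero there exactly once.

After $D$ circuits the lower coordinates have returned, and $c^t$ has been moved by $\pi_{jl}^{\pm1}$. Since $\mathcal C_t$ is one cycle of $\pi_{jl}$, the circuit is cyclic on the coordinates up to and including $t$. This proves the claim. Hence all cells containing $K$ lie on one chain.

(iv) *Property (N3) when $|K|\le d-3$.* Let $K$ lie over $\tau$. Call two cells containing $K$ *equivalent* if they are joined by a chain as in (N3). By (7) and (N3) for $\Lambda$, every cell containing $K$ is equivalent to one over a fixed $\sigma\supset\tau$.

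Let $[\sigma;c]$ contain $K$, and let $s$ be a place not held by $K$. Let $c^*$ be any cell of $B$ containing the $s$-th entries of $K$. We claim that $[\sigma;c]$ is equivalent to a cell over $\sigma$ which has $c^*$ at the place $s$ and the same coordinates at all earlier places.

First suppose that no point of $\sigma$ has label $s$. We show that $c^s$ can be replaced by $c^*$ with no other change. By (B4) we may assume that $c^s$ and $c^*$ differ only in two colours $j,l$ missing from $K$. By the construction in (i), the replacement does not change the points of $[\sigma;c]$ of colours other than $j,l$. These $d-2$ points include $K$. By (iii), the two cells are equivalent.

Now suppose that $\lambda\in\sigma$ has label $s$. Then $\lambda\notin\tau$. Cross the wall $\sigma\setminus\{\lambda\}$ to a cell $\sigma'$, which has no point with label $s$, by (C1). Over $\sigma'$, replace the $s$-th coordinate by $c^*$, and then cross back. By (7), neither crossing changes the $s$-th coordinate. The earlier coordinates are restored because crossing is triangular. This proves the claim.

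The coordinates at places held by $K$ are determined by $K$ and $\sigma$. Applying the claim to the other places in increasing order, we see that all cells over $\sigma$ which contain $K$ are equivalent. Thus (N3) holds, and $P$ is normal by Lemma 1. $\Box$

For the upper bound we use the graph removal lemma [7] in the following form. For every $\gamma>0$ there is $\gamma'>0$ such that a graph on $N$ vertices with at most $\gamma'N^d$ cliques of size $d$ can be made free of them by deleting at most $\gamma N^2$ edges.

**Theorem 2.** *Let $n\ge2$, $\nu=\max(n,3)$ and $\theta=1-1/\nu$. There is a constant $C_n$ such that, for all large $N$,*
$$F_n(N)\ge N^n\exp\bigl(-C_n(\log N)^\theta\bigr).$$
*The lower bound is attained by $(n+1)$-colourable spaces. On the other hand, $F_n(N)=o(N^n)$.*

**Proof.** Put $\ell=\log_2N$. Choose a prime $q$ with $\ell^{1/\nu}\le q\le2\ell^{1/\nu}$, and let $k=q+d$. Apply Theorem 1 to the block of Lemma 2, with some $\kappa\le\sqrt{\ell/k}$.

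By (B2) we have $f\le p^n$. So the binary logarithm of the number of points of $P$ is at most
$$\mathcal O(k\log k+k^{n-1})+(k-1+n)\bigl(\kappa^2+\mathcal O(\kappa)\bigr)=k\kappa^2+\mathcal O(k^{\nu-1}+\kappa^2+k\kappa).$$
Each of the three error terms is $\mathcal O(\ell^\theta)$. For the last one we use $k\kappa\le\sqrt{k\ell}$ and $\frac12+\frac1{2\nu}\le\theta$. Thus the logarithm is at most $k\kappa^2+A\ell^\theta$, where $A$ depends only on $n$.

Take
$$\kappa=\Bigl\lfloor\sqrt{(\ell-A\ell^\theta)/k}\Bigr\rfloor.$$
Then $P$ has at most $N$ points, and $k\kappa^2=\ell-\mathcal O(\ell^\theta)$. The binary logarithm of its number of cells is at least
$$k\bigl(n\kappa^2-\mathcal O(\kappa)\bigr)=n\ell-\mathcal O(\ell^\theta).$$
This is the lower bound.

For the upper bound we argue as in [9]. In a normal space with at most $N$ points each wall lies in two cells, so there are at most $N^n=o(N^d)$ cells. By the removal lemma, some $o(N^2)$ edges meet all the cells. Each edge lies in at most $N^{n-2}$ walls, and hence in at most $2N^{n-2}$ cells. So there are $o(N^n)$ cells. $\Box$

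We now measure the singularities. If the joint rim of a clique with $i\le n-2$ points were a sphere, its Betti number $\beta_{n-i-1}$ would vanish. Put
$$\delta=\exp\bigl(-C_n(\log N)^\theta\bigr)=N^{-o(1)}.$$

**Theorem 3.** *Let $n\ge3$ and let $N$ be large. There is a normal $n$-dimensional space with at most $N$ points such that, for every $i$ with $0\le i\le n-2$, at least $\delta N^i/2$ cliques $K$ with $i$ points satisfy*
$$\beta_{n-i-1}(O(K))\ge\delta N^{n-i}/5.$$
*Both exponents $i$ and $n-i$ are best possible.*

**Proof.** Take a space with at least $\delta N^n$ cells from Theorem 2, and put $r=n-i\ge2$. There are at most $N^i$ cliques with $i$ points. Each lies in at most $N^r$ cells, since its joint rim is a normal $r$-dimensional space.

The cliques which lie in fewer than $\delta N^r/2$ cells account for at most $\delta N^n/2$ cells. Hence at least $\delta N^i/2$ cliques lie in at least $\delta N^r/2$ cells each.

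Let $K$ be one of these, and let $f_m$ be the number of $m$-dimensional simplices of $O(K)$. Then $f_r\ge\delta N^r/2$, $f_{r-1}=(r+1)f_r/2$ and $f_{r-2}\le N^{r-1}$. Comparing the ranks of the boundary maps gives
$$\beta_{r-1}(O(K))\ge f_{r-1}-f_r-f_{r-2}\ge\delta N^r/4-N^{r-1}\ge\delta N^r/5$$
for large $N$.

In any graph with at most $N$ points there are at most $N^i$ cliques with $i$ points, and $\beta_{r-1}\le f_{r-1}\le N^r$ for each joint rim. So the exponents cannot be increased. $\Box$

The first new case is $n=3$. There the suspension of a surface in [8] has at most two singular points and $o(N^2)$ tetrahedra. The space of Theorem 3 has $N^{3-o(1)}$ tetrahedra and $N^{1-o(1)}$ singular points, and the rim of each of these points is a closed surface of genus $N^{2-o(1)}$.

Theorem 2 settles the exponent of $F_n(N)$, but not its exact order. We do not know whether $\theta$ can be lowered to $1/2$, the value obtained in [9] without the requirement of normality.

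### Singular points of a discrete space-time.

Following [8], the space-time over a normal space $R$ has the points $(v,t)$, with $v\in R$ and $t\in\mathbb Z$. Distinct points $(v,t)$ and $(v',t')$ are adjacent if $|t-t'|\le1$ and $v,v'$ are equal or adjacent.

**Theorem 4.** *Let $n\ge3$ and let $N$ be large. There is a normal $n$-dimensional space $R$ with at most $N$ points such that, at every moment $t$, at least $\delta N/2$ points $(v,t)$ of the space-time have a rim with $\beta_{n-1}\ge\delta N^{n-1}/5$. The exponents $1$ and $n-1$ are best possible.*

**Proof.** We use the reduction of the rim from the proof of Theorem 2 in [8]. The rim of $(v,t)$ consists of the two points $(v,t\pm1)$ and the points $(u,t')$ with $u\in O(v)$ and $|t'-t|\le1$.

Within this rim, the point $(v,t+1)$ is adjacent to $(u,t+1)$ and to all its other neighbours. So deleting $(u,t+1)$ does not change the homotopy type of the complex of cliques. The same holds at the moment $t-1$. After all these deletions, what remains is the suspension of $O(v)$.

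Hence the rim of $(v,t)$ has $\beta_{n-1}$ equal to $\beta_{n-2}(O(v))$. Both statements now follow from Theorem 3 with $i=1$. $\Box$
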